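\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\pp}{\mathfrak{p}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{assumption}[lemma]{Assumption}

\begin{document}

\title{Consistent Mortality Models:\\ An Approach by Commuting Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stochastic model of future mortality is consistent if the survival probabilities that it predicts are martingales. Tappe and Weber expressed this requirement by drift conditions for forward mortality rates and improvements, with an infinite-dimensional Wiener process and a Poisson random measure as sources of noise. We give a short proof of their consistency theorems, in both the Heath--Jarrow--Morton and the Musiela parametrization.

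Integration at constant age turns improvements into rates, and integration along a cohort turns rates into hazards. These two integrals commute, which reduces the drift conditions to the chain rule and the product rule in one variable. The argument also shows that the condition for the improvements is necessary. Finally, we repair an integrability step of the original proof, and show by an example that one uniformity assertion needs a hypothesis which is used there but not stated.
\end{abstract}

\section{Introduction}

Annuity providers and pension funds base their reserves on survival forecasts, and they revise these forecasts as demographic data come in. A model of the revisions cannot be chosen freely, because today's forecast has to be the conditional mean of tomorrow's. In a forward mortality model this ties the drift to the volatility, just as absence of arbitrage does in the bond market models of \citet{HJM} and \citet{BDKR}. Restrictions of this Heath--Jarrow--Morton (HJM) type have been obtained for mortality in various settings, see e.g.\ \citet{Barbarin}, \citet{BBRZ}, \citet{BBK} and \citet{ST}.

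The work closest to ours is \citet{TW}, cited as TW below, with the numbering of its arXiv version. Besides forward mortality rates, TW model forward mortality \emph{improvements}, which measure how mortality at a fixed age falls from one generation to the next. Their main result consists of a drift condition for the rates (Theorem~5.3), one for the improvements (Theorem~5.5), and the counterparts of both for processes with values in a Hilbert space of surfaces (Theorems~5.11 and~5.13).

\paragraph{Contribution and Outline:}

We prove these four statements from It\^o's isometry, It\^o's formula and calculus in one variable. Section~\ref{sec:def} introduces the integral $J$ along cohorts and the integral $I$ at constant age. Once all functions are extended by zero, both are convolutions, so that
\[
IJ=JI .
\]
Section~\ref{sec:main} states the consistency theorems. The drift condition for the rates is the chain rule along a cohort, and the one for the improvements is the product rule at constant age. The complete proof is in Appendices~\ref{app:def} and~\ref{app:main}.

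The identity $IJ=JI$ replaces the longest computation in TW, where integrals with moving limits are differentiated separately for born and unborn cohorts. We need neither the bond price dynamics that TW import from \citet{BDKR}, nor moment estimates in It\^o's formula, nor differentiation under an integral sign. One duality argument takes the place of two stochastic Fubini theorems. Since $I$ is injective, the condition for the improvements comes out as necessary and sufficient, where TW state sufficiency.

For the rates alone, our argument is a trimmed form of the one known from bond markets. Freezing a forward rate at its maturity is a standard device, which also appears in TW. For the resulting exponential representation and the use of the Laplace exponent, see \citet{JZ} and \citet{JN}. Lemma~\ref{lem:exp} is a case of the exponential compensator of \citet{KS}, and the view of stochastic Fubini theorems as statements about a bounded operator can be found in \citet{Rosestolato}. We include proofs of these ingredients.

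Section~\ref{sec:hyp} compares hypotheses. Our condition on the jumps follows at once from a bound used in the proof of TW. That bound is, however, not implied by their stated assumptions. We show that for survival probabilities the stated assumptions nevertheless suffice, with one exception: in the necessity part of their Theorem~5.3, the null set must be allowed to depend on the cohort. A counterexample shows that this exception cannot be removed.

\section{Definitions and Elementary Properties}\label{sec:def}

We work on a filtered probability space $(\Omega,\mathcal G,\bbf,\bbp)$ under the usual conditions. It carries a Wiener process $W$ in a separable Hilbert space, and a Poisson random measure $\pp$ with Blackwell mark space $E$ and compensator $dt\otimes\nu(d\xi)$, where $\nu$ is $\sigma$-finite. A real-valued Hilbert--Schmidt integrand $\sigma$ is identified with its components $(\sigma^k)\in\ell^2$, so that $\int\sigma\,dW=\sum_k\int\sigma^k dW^k$ with independent standard Brownian motions $W^k$.

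To treat both noises together, let $Z$ be the disjoint union of $\bbn$ and $E$, and let $m$ be counting measure on $\bbn$ and $\nu$ on $E$. A pair $v=(\sigma,\delta)$ is a function on $Z$, with norm $\|v\|$ in $L^2(m)$. A process $v$ is an \emph{integrand} if $\sigma$ is optional, $\delta$ is predictable and $\bbe\int_0^t\|v_s\|^2ds<\infty$ for all $t$. We write
\[
\int_0^t v_s\,dM_s:=\int_0^t\sigma_s\,dW_s+\int_0^t\!\!\int_E\delta_s(\xi)\,\big(\pp(ds,d\xi)-\nu(d\xi)ds\big),
\]
and we set $\psi(z):=z^2/2$ at marks in $\bbn$ and $\psi(z):=e^z-1-z$ at marks in $E$.

The cohort $x\in\bbr$ is born at date $-x$ and has age $T+x$ at date $T$. Forecasts made at time $t\ge0$ are functions on the wedge
\[
\Xi_t:=\{(T,x)\in\bbr^2: T\ge t,\ T+x\ge0\},\qquad \Xi:=\Xi_0 .
\]
\emph{Functions on a wedge are always extended by zero to $\bbr^2$.} We define
\begin{equation}\label{eq:IJ}
Jf(T,x):=\int_0^\infty f(T-r,x)\,dr,\qquad If(T,x):=\int_0^\infty f(T-r,x+r)\,dr .
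\end{equation}
If $f$ is a function on $\Xi_t$, then $Jf$ and $If$ vanish outside $\Xi_t$, and on $\Xi_t$ we have
\begin{equation}\label{eq:IJt}
Jf(T,x)=\int_{-x\vee t}^T f(u,x)\,du,\qquad If(T,x)=\int_t^T f(u,T+x-u)\,du .
\end{equation}
Thus $Jf$ and $If$ are the primitives of $f$ along the lines of constant cohort and of constant age, respectively, that vanish where these lines enter the wedge.

\begin{lemma}\label{lem:IJ}
The operators $I$ and $J$ map $C(\Xi_t)$ injectively into itself. They commute with each other and with translations.
\end{lemma}

\begin{proof}
Continuity is clear from \eqref{eq:IJt}, and a continuous function is determined by its primitive. By \eqref{eq:IJ}, the operators commute with translations, and both $IJf(T,x)$ and $JIf(T,x)$ equal $\int_0^\infty\!\int_0^\infty f(T-r-r',x+r)\,dr\,dr'$.
\end{proof}

Rates and improvements will be processes of the following kind.

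\begin{definition}\label{def:field}
An \emph{It\^o field} with data $(f_0,\alpha,v)$, where $v=(\sigma,\delta)$, is a family
\begin{equation}\label{eq:field}
f_t(T,x)=f_0(T,x)+\int_0^t\alpha_s(T,x)\,ds+\int_0^t v_s(T,x)\,dM_s,\qquad t\ge0,\ (T,x)\in\Xi .
\end{equation}
Here $f_0$ is a Borel function, the coefficients are jointly measurable, $\alpha(T,x)$ is optional and $v(T,x)$ is an integrand. For all $\omega,t,\xi$, the maps $\alpha_t$, $\sigma_t$ (with values in $\ell^2$) and $\delta_t(\cdot,\xi)$ are continuous functions on $\Xi_t$.

The field is \emph{$J$-regular} if on each compact segment of constant cohort in $\Xi$ the function $f_0$ is integrable, $|\alpha_t|$ is bounded by a finite random variable, and $\|v_t\|$ is bounded by a square-integrable one, uniformly in $t$. It is \emph{$I$-regular} if the same holds on the segments of constant age.
\end{definition}

As always in HJM models, we take versions that are jointly measurable and c\`adl\`ag in $t$. The coefficients at time $s$ vanish outside $\Xi_s$, so $f(T,x)$ is \emph{frozen from time $T$ on}. The next two lemmas contain all the stochastic calculus needed in Section~\ref{sec:main}.

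\begin{lemma}\label{lem:fub}
Let $L\in\{I,J\}$, and let $f$ be an $L$-regular It\^o field. At each point of $\Xi$ we have, almost surely,
\[
Lf_t=Lf_0+\int_0^t L\alpha_s\,ds+\int_0^t Lv_s\,dM_s,\qquad t\ge0 .
\]
\end{lemma}

\begin{lemma}\label{lem:exp}
Let $Y=Y_0+\int A\,ds+\int V\,dM$, where $Y_0$ is $\mathcal F_0$-measurable and bounded above, $A$ is optional with locally integrable paths, and $V$ is an integrand. Then $e^Y$ is a local martingale if and only if
\[
A+\int_Z\psi(V)\,dm=0\qquad d\bbp\otimes dt\text{--almost everywhere.}
\]
\end{lemma}

\begin{proof}[Proofs]
See Appendix~\ref{app:def}.
\end{proof}

\section{The Consistency Theorems}\label{sec:main}

\subsection{HJM type dynamics of the forward mortality rates}\label{sec:rates}

Let the forward mortality rates $\mu$ be a $J$-regular It\^o field with data $(\mu_0,\alpha,v)$, $v=(\sigma,\delta)$. The spot mortality rates are $\gamma_t(x):=\mu_t(t,x)$. Given $\mathcal F_0$-measurable initial hazards $\Gamma_0(x)\ge0$, the forward survival processes are
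\[
G_t(T,x):=\exp\Big(-\Gamma_0(x)-\int_0^t\gamma_u(x)\,du-\int_t^T\mu_t(u,x)\,du\Big),\qquad t\in[0,T],\ (T,x)\in\Xi .
\]
By freezing, $\gamma_u(x)=\mu_t(u,x)$ for $u\le t$. Hence the two integrals merge:
\begin{equation}\label{eq:G}
G_t=\exp(-\Gamma_0-J\mu_t).
\end{equation}

\begin{definition}
The rates $\mu$ are \emph{(locally) consistent} if every $G(T,x)$ is a (local) martingale.
\end{definition}

In TW, $G_t(T,x)$ is a conditional survival probability. Then $G\le1$, and \emph{the two notions coincide}. We state the theorems for local consistency, so that they also cover rates of either sign.

Put $V=(\Sigma,\Delta):=-Jv$. For integers $n>t$, consider the compact sets
\[
B_{t,n}:=\{(T,x): t\le T\le n,\ 0\le T+x\le n\}.
\]
They exhaust $\Xi_t$, and with each point they contain both segments of integration in \eqref{eq:IJt}.

\begin{assumption}\label{ass:jump}
For $d\bbp\otimes dt$--almost all $(\omega,t)$ and all $n>t$ we have $\int_E\rho^2e^K\,d\nu<\infty$, where
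\[
\rho(\xi):=\max_{B_{t,n}}|\delta_t(\cdot,\xi)|,\qquad K(\xi):=\max_{B_{t,n}}\Delta_t(\cdot,\xi).
\]
\end{assumption}

Note that $K\ge0$, because $\Delta_t$ vanishes for $T=t$. Section~\ref{sec:hyp} derives this assumption from the conditions of TW.

\begin{theorem}\label{thm:rates}
Under Assumption~\ref{ass:jump}, the rates $\mu$ are locally consistent if and only if, for $d\bbp\otimes dt$--almost all $(\omega,t)$, we have $\alpha_t=\alpha^*(v_t)$ on all of $\Xi_t$, where
\begin{equation}\label{eq:alpha}
\alpha^*(v):=\sum_{k}\sigma^k\,J\sigma^k-\int_E\delta\,\big(e^{-J\delta}-1\big)\,d\nu .
\end{equation}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:rates}.
\end{proof}

\subsection{HJM type dynamics of the forward mortality improvements}\label{sec:impr}

Let the forward mortality improvements $j$ be an $I$-regular It\^o field with data $(j_0,a,w)$, $w=(b,c)$, and let $\gamma_0$ be an initial curve of spot rates. They induce rates $\mu$ with the data
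\begin{equation}\label{eq:induced}
\mu_0(T,x):=\gamma_0(T+x)-Ij_0(T,x),\qquad \alpha:=-Ia,\qquad v:=-Iw .
\end{equation}
As before, $\mu$ is required to be $J$-regular. We say that Assumption~\ref{ass:jump} \emph{holds for $c$} if it holds with $c$ in place of $\delta$ in the definition of $\rho$, and with the same $K$.

\begin{theorem}\label{thm:impr}
The induced rates have the following properties.
\begin{enumerate}
\item For $(t,x)\in\Xi$ we have $\gamma_t(x)=\mu_0(t,x)+\int_0^t\alpha_s(t,x)\,ds+\int_0^tv_s(t,x)\,dM_s$.
\item For $t\ge0$ and $(T,x)\in\Xi_t$ we have, almost surely,
\[
\mu_t(T,x)=\gamma_t(T+x-t)-\int_t^Tj_t(u,T+x-u)\,du .
\]
\item Let Assumption~\ref{ass:jump} hold for $c$. Then $\mu$ is locally consistent if and only if, for $d\bbp\otimes dt$--almost all $(\omega,t)$, we have $a_t=a^*(w_t)$ on all of $\Xi_t$, where
\begin{equation}\label{eq:a}
a^*(w):=-\sum_k\Big[(Ib^k)(Jb^k)+b^k\,JIb^k\Big]-\int_E\Big[(Ic)(Jc)\,e^{JIc}+c\,\big(e^{JIc}-1\big)\Big]d\nu .
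\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:impr}.
\end{proof}

\begin{remark}
Written out by \eqref{eq:IJt}, formulas \eqref{eq:alpha} and \eqref{eq:a} are term by term those of TW. In the Lexis diagram, $JIf(T,x)$ is the area integral of $f$ over the cohorts born no later than $-x$, at ages up to $T+x$. Within $\Xi_t$ this region is a triangle if $-x\le t$ and a trapezoid otherwise. These are the two cases distinguished in TW.
\end{remark}

\subsection{Musiela type dynamics}\label{sec:mus}

Following \citet{Musiela}, we pass to the horizon $s=T-t$ and the current age $y=x+t$. Let $H$ be a forward mortality space in the sense of TW. That is, $H$ is a separable Hilbert space of continuous functions on $\Xi$, the point evaluations are continuous with norms bounded on bounded sets, and the shifts $S_th(s,y):=h(s+t,y-t)$ form a $C_0$-semigroup.

A \emph{mild field} with data $(f_0,\bar\alpha,\bar v)$, $\bar v=(\bar\sigma,\bar\delta)$, is an $H$-valued process
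\begin{equation}\label{eq:mild}
\bar f_t=S_tf_0+\int_0^tS_{t-r}\bar\alpha_r\,dr+\int_0^tS_{t-r}\bar v_r\,dM_r .
\end{equation}
Here the data are $H$-valued, $\bar\alpha$ and $\bar\sigma$ are optional, and $\bar\delta$ is predictable. On bounded time intervals, $\|\bar\alpha_t\|_H$ is bounded by a finite random variable and $\int_Z\|\bar v_t\|_H^2\,dm$ by an integrable one.

We will see that $f_t(T,x):=\bar f_t(T-t,x+t)$, $t\le T$, is a version of an It\^o field. For a mild field $\bar\mu$ of rates, consistency and Assumption~\ref{ass:jump} refer to this field.

\begin{theorem}\label{thm:musrates}
Let $\bar\mu$ be a mild field with data $(\mu_0,\bar\alpha,\bar v)$. Under Assumption~\ref{ass:jump}, it is locally consistent if and only if, for $d\bbp\otimes dt$--almost all $(\omega,t)$, we have $\bar\alpha_t=\alpha^*(\bar v_t)$ on all of $\Xi$.
\end{theorem}

\begin{theorem}\label{thm:musimpr}
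Let $\bar j$ and $\bar\mu$ be mild fields whose data $(j_0,\bar a,\bar w)$ and $(\mu_0,\bar\alpha,\bar v)$ are related as in \eqref{eq:induced}. Put $\bar\gamma_t(y):=\bar\mu_t(0,y)$ for $y\ge0$.
\begin{enumerate}
\item We have $\bar\gamma_t(y)=S_t\mu_0(0,y)+\int_0^tS_{t-r}\bar\alpha_r(0,y)\,dr+\int_0^tS_{t-r}\bar v_r(0,y)\,dM_r$.
\item For $t\ge0$ and $(s,y)\in\Xi$ we have $\bar\mu_t(s,y)=\bar\gamma_t(s+y)-I\bar j_t(s,y)$ almost surely.
\item Let Assumption~\ref{ass:jump} hold for $c$. Then $\bar\mu$ is locally consistent if and only if, for $d\bbp\otimes dt$--almost all $(\omega,t)$, we have $\bar a_t=a^*(\bar w_t)$ on all of $\Xi$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proofs]
See Appendix~\ref{app:mus}.
\end{proof}

\section{The Integrability Conditions}\label{sec:hyp}

We now compare our hypotheses with those of TW. Their Assumption~C.1 says that $\mu$ is a $J$-regular It\^o field, and their Assumptions~C.11 and~C.13 are our conditions on mild fields. For the improvements, their Assumption~C.8 states bounds for one cohort at a time. Their proof applies these bounds at constant age and uses that $\mu$ satisfies C.1, which is our $I$- and $J$-regularity. Some such reading is unavoidable: C.8 as stated admits $j_0(T,x)=|x|^{-1}\mathbf 1_{\{x\ne0\}}$, for which the integral defining $\mu_0$ diverges.

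For the jumps, TW assume (C.5, C.9, C.12, C.14) that on each bounded set of triples $(t,T,x)$ the function $|\delta|$, respectively $|c|$, is dominated by some measurable $\varrho:E\to\bbr_+$ with
\begin{equation}\label{eq:TW}
\int_{\{\varrho\le1\}}\varrho^2\,d\nu+\int_{\{\varrho>1\}}e^{(1+\epsilon)\varrho}\,d\nu<\infty\qquad\text{for some }\epsilon>0 .
\end{equation}
Their proof (Lemmas~C.6 and~C.10) takes $\varrho$ to dominate $|\Delta|$ as well. Since \eqref{eq:TW} implies $\int\varrho^2e^\varrho\,d\nu<\infty$, this yields Assumption~\ref{ass:jump}. \emph{Hence Section~\ref{sec:main} contains the four theorems of TW under the hypotheses on which their proof rests.}

The bound on $\Delta$ does not follow from the bound on $\delta$. For $\nu(d\xi)=e^{-3\xi}d\xi$ on $E=\bbr_+$ and $\delta=-\xi$, condition \eqref{eq:TW} holds with $\varrho(\xi)=\xi$, but $\int e^{\Delta}d\nu=\infty$ if $x\ge0$ and $T-t\ge3$. For survival probabilities there is a substitute, which needs no exponential moments. Call the model \emph{proper} if
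\[
G_t(T,x)\le1\qquad\text{and}\qquad R_t(T,x):=\int_t^T\mu_t(u,x)\,du\ge0,\qquad (T,x)\in\Xi_t .
\]
This holds for the conditional survival probabilities of TW, which decrease in $T$, and it holds whenever $\mu\ge0$. That positivity restricts the jumps is known from interest rate theory, see \citet{FTT} and \citet{BZ}.

\begin{proposition}\label{prop:proper}
Let the model be proper, and let $|\delta|$ (respectively $|c|$) be dominated on each bounded set of triples $(t,T,x)$ by a function in $L^2(\nu)$.
\begin{enumerate}
\item Fix $x$. The processes $G(T,x)$, $T\ge-x\vee0$, are martingales if and only if, for $d\bbp\otimes dt$--almost all $(\omega,t)$, we have $\alpha_t(T,x)=\alpha^*(v_t)(T,x)$ for all $T\ge-x\vee t$.
\item If, for all $t<n$, $R_t$ is almost surely bounded on the rational points of $B_{t,n}$, then Assumption~\ref{ass:jump} holds (respectively holds for $c$).
\item The hypothesis of (ii) always holds for mild fields. It holds in Section~\ref{sec:impr} if $\gamma_0$ and $j_0$ are locally integrable and the bounds on $a$ and $w$ are uniform on bounded subsets of $\Xi$.
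\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix~\ref{app:proper}.
\end{proof}

For survival probabilities, therefore, Theorems~5.11 and~5.13 of TW hold exactly as stated, and so does Theorem~5.5 once C.8 is read locally uniformly in the cohort. Theorem~5.3 holds as stated, except that in its necessity part the null set may depend on $x$ if neither $\Delta$ nor $R$ is controlled across cohorts. This qualification is needed.

\begin{proposition}\label{prop:counter}
There is a consistent model with $\mu\ge1$ that satisfies Assumptions~C.1 and~C.5 of TW, and in which $\alpha_t$ differs from $\alpha^*(v_t)$ somewhere on $\Xi_t$ for all $(\omega,t)$ in a set of positive measure.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:counter}.
\end{proof}

\appendix

\section{Appendix to Section~\ref{sec:def}: Definitions and Elementary Properties}\label{app:def}

\begin{proof}[Proof of Lemma~\ref{lem:fub}]
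For the drift this is Fubini's theorem. Fix $(T,x)$ and $t$. For $r\in[0,T]$, let $v^r$ be the value of $v$ at the point with parameter $r$ in \eqref{eq:IJ}, and put $N^r:=\int v^r\,dM$. The integrands on $[0,t]$ form a Hilbert space under $\langle h,g\rangle:=\bbe\int_0^t\int_Zh_sg_s\,dm\,ds$, in which the $v^r$ are bounded. It contains $Lv=\int_0^Tv^r\,dr$, which is a pointwise limit of Riemann sums and is square-integrable by the Cauchy--Schwarz inequality.

Let $\zeta$ be a bounded random variable. By It\^o's isometry and the Riesz representation theorem, there is an $h$ with $\bbe[\zeta\int_0^tg\,dM]=\langle h,g\rangle$ for all $g$. The ordinary Fubini theorem gives
\[
\bbe\Big[\zeta\int_0^TN_t^r\,dr\Big]=\int_0^T\langle h,v^r\rangle\,dr=\langle h,Lv\rangle=\bbe\Big[\zeta\int_0^tLv_s\,dM_s\Big].
\]
As $\zeta$ is arbitrary, the claim holds for fixed $t$. By Doob's inequality, $\int_0^T\sup_t|N^r_t|\,dr<\infty$ almost surely. So both sides are c\`adl\`ag, and they agree for all $t$.
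\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
Write $V=(\Sigma,\Delta)$. By It\^o's formula, $e^Y$ is the sum of a local martingale and the two processes
\[
C_t:=\int_0^te^{Y_s}\Big(A_s+\tfrac12\|\Sigma_s\|_{\ell^2}^2\Big)ds,\qquad
N_t:=\int_0^t\!\!\int_Ee^{Y_{s-}}\psi(\Delta_s(\xi))\,\pp(ds,d\xi).
\]
Here $C$ is continuous, and $N$ is increasing because $\psi\ge0$. A local martingale of finite variation has locally integrable variation. Hence $C+N$ is a local martingale if and only if $N$ is locally integrable with compensator $-C$. On the other hand, $N$ is locally integrable if and only if $\tilde N_t:=\int_0^t\int_Ee^{Y_s}\psi(\Delta_s)\,d\nu\,ds$ is finite, and then $\tilde N$ is its compensator (for these facts see \citealp[I.3.11, I.3.17 and II.1.8]{JS}). The criterion is thus $C+\tilde N=0$, which is the claim since $e^Y>0$.
\end{proof}

\section{Appendix to Section~\ref{sec:main}: The Consistency Theorems}\label{app:main}

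In terms of $\psi$, and with $V=-Jv$ and $v=-Iw$, the two drifts read
\[
\alpha^*=-\int_Z\psi'(V)\,v\,dm,\qquad a^*=-\int_Z\Big[\psi''(V)(Jw)(Iw)+\psi'(V)\,w\Big]dm .
\]

\subsection{Proof of Theorem~\ref{thm:rates}}\label{app:rates}

Fix $(\omega,t)$ outside the null set of Assumption~\ref{ass:jump}. For each mark, $V=-Jv$ starts from zero along a cohort and has derivative $-v$. By the chain rule,
\begin{equation}\label{eq:chain}
\psi(V)=-J\big[\psi'(V)\,v\big].
\end{equation}
At marks in $E$, the bracket is bounded on $B_{t,n}$ by the integrable function $n\rho^2e^K$, since $|e^\Delta-1|\le|\Delta|e^K$ and $|\Delta|\le n\rho$. Its sum over the marks in $\bbn$ is an inner product of continuous $\ell^2$-valued functions. Therefore $\alpha^*$ is continuous on $\Xi_t$, and Fubini's theorem lets us integrate \eqref{eq:chain} over $Z$:
\[
\int_Z\psi(V)\,dm=J\alpha^* .
\]
By \eqref{eq:G} and Lemma~\ref{lem:fub}, $\ln G$ has drift $-J\alpha$ and volatility $V$. So by Lemma~\ref{lem:exp}, $G(T,x)$ is a local martingale if and only if
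\begin{equation}\label{eq:crit}
J(\alpha^*_t-\alpha_t)(T,x)=0\qquad d\bbp\otimes dt\text{--almost everywhere on }\Omega\times[0,T].
\end{equation}
The drift condition clearly implies \eqref{eq:crit}. Conversely, let \eqref{eq:crit} hold for all $(T,x)$. Outside one null set, the continuous function $J(\alpha_t^*-\alpha_t)$ vanishes at all rational points of $\Xi_t$, and hence everywhere. Since $J$ is injective, $\alpha_t=\alpha_t^*$. \qed

\subsection{Proof of Theorem~\ref{thm:impr}}\label{app:impr}

Statement (i) is \eqref{eq:field} with $T=t$. By \eqref{eq:induced} and Lemma~\ref{lem:fub} with $L=I$,
\[
\mu_t(T,x)=\gamma_0(T+x)-\int_0^Tj_t(u,T+x-u)\,du .
\]
Subtracting the same identity at the point $(t,T+x-t)$ gives (ii).

For (iii), fix $(\omega,t)$ as before, now with $\rho=\max_{B_{t,n}}|c_t|$. On $B_{t,n}$ we have $|Ic|,|Jc|\le n\rho$ and $|\Delta|\le n^2\rho$. In particular $|\delta|\le n\rho$, so Theorem~\ref{thm:rates} applies. By Lemma~\ref{lem:IJ},
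\[
V=JIw=IJw .
\]
Along a line of constant age, $V$ thus has derivative $Jw$, while $Iw$ starts from zero and has derivative $w$. By the product rule, for each mark,
\[
-\psi'(V)\,v=\psi'(V)\,Iw=I\Big[\psi''(V)(Jw)(Iw)+\psi'(V)\,w\Big].
\]
At marks in $E$, the bracket is bounded on $B_{t,n}$ by $2n^2\rho^2e^K$. The marks in $\bbn$ again contribute inner products of continuous $\ell^2$-valued functions. So $a^*$ is continuous, and integration over $Z$ yields $\alpha^*=-Ia^*$. Hence
\[
\alpha^*-\alpha=I(a-a^*).
\]
Since $I$ is injective, (iii) follows from Theorem~\ref{thm:rates}. \qed

\subsection{Proof of Theorems~\ref{thm:musrates} and~\ref{thm:musimpr}}\label{app:mus}

Point evaluations are continuous and linear, so they commute with the integrals in \eqref{eq:mild}. Evaluating at $(T-t,x+t)$ gives
\[
\bar f_t(T-t,x+t)=f_0(T,x)+\int_0^t\bar\alpha_r(T-r,x+r)\,dr+\int_0^t\bar v_r(T-r,x+r)\,dM_r .
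\]
This is \eqref{eq:field}, with the coefficients at time $r$ translated from $\Xi$ to $\Xi_r$. On bounded sets we have $|h(s,y)|\le \mathrm{const}\cdot\|h\|_H$. This shows that the field is $I$- and $J$-regular and, by dominated convergence, that $\sigma_r$ is continuous in $\ell^2$. Translations commute with $I$ and $J$, so they preserve \eqref{eq:alpha}, \eqref{eq:induced} and \eqref{eq:a}. The assertions are therefore those of Theorems~\ref{thm:rates} and~\ref{thm:impr}, with $s=T-t$ and $y=x+t$. \qed

\section{Appendix to Section~\ref{sec:hyp}: The Integrability Conditions}

Nothing in this appendix is used in the proofs above.

\subsection{Proof of Proposition~\ref{prop:proper}}\label{app:proper}

Fix $(T,x)$. On $[0,T]$ we have $R_t(T,x)=J\mu_t(T,x)-\int_0^t\gamma_u(x)\,du$. By Lemma~\ref{lem:fub}, this process is c\`adl\`ag and jumps by $-\Delta_t(T,x,\xi)$ at each atom $(t,\xi)$ of $\pp$. As it is nonnegative, the predictable set $\{\Delta_t(T,x,\xi)>R_{t-}(T,x)\}$ almost surely contains no atom. It is therefore also null for the compensator of $\pp$. Since $R_{t-}=R_t$ for almost all $t$,
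\begin{equation}\label{eq:bound}
\Delta_t(T,x,\xi)\le R_t(T,x)\qquad d\bbp\otimes dt\otimes d\nu\text{--almost everywhere.}
\end{equation}

For (ii), apply \eqref{eq:bound} at all rational points and use the continuity of $\Delta_t$. For almost all $(\omega,t)$, the function $K$ is then $\nu$-essentially bounded, while $\rho\in L^2(\nu)$.

For (i), argue in the same way on the segment $[-x\vee t,n]\times\{x\}$ in place of $B_{t,n}$, with rational $T$. On this segment $R_t\le J|\mu_t|(n,x)<\infty$. The proof of Theorem~\ref{thm:rates} never mixes cohorts, so it applies with $x$ held fixed.

For (iii), a mild field has continuous, hence locally bounded, surfaces $\bar\mu_t$. In the setting of Section~\ref{sec:impr}, the first identity of Appendix~\ref{app:impr} gives $R_t\le\int_0^n|\gamma_0|+\iint_{B_{0,n}}|j_t|$ on $B_{t,n}$. This is almost surely finite, because on $B_{0,n}$ the drift part of $j_t$ is bounded and its martingale part has bounded second moments. \qed

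\subsection{Proof of Proposition~\ref{prop:counter}}\label{app:counter}

Take $E=\bbr_+$, $\nu(d\xi)=e^{-3\xi}d\xi$, $\Gamma_0=0$ and $\mu_0=4$. The Wiener noise will first make the rates large near a random cohort $x_*$. This leaves room for jumps that make $\alpha^*$ discontinuous there.

\emph{First phase.} Here $\delta=0$ and $\alpha=\alpha^*$. Start with $\theta_0=0$ and $D_0=[0,1]$. At stage $n\ge1$, take $2N_n$ continuous functions $0\le\chi_i^\pm\le1$ with disjoint supports in the interior of $D_{n-1}$. Each is to equal $1$ on a closed interval of length in $(0,2^{-n}]$, its plateau. Use the volatilities $\sigma^i_t(T,x):=\chi_i^+(x)-\chi_i^-(x)$, $i\le N_n$, from time $\theta_{n-1}$ until the first time $\theta_n$ at which one of the processes $W^i-W^i_{\theta_{n-1}}$, $i\le N_n$, reaches $\pm1$. The index and the sign select one function $\chi_n$, and $D_n$ is its plateau. Choose $N_n$ so large that $\bbe[\theta_n-\theta_{n-1}]\le2^{-n}$.

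Then $\|\sigma\|_{\ell^2}\le1$, $\alpha\ge0$, and $\theta:=\lim\theta_n$ is almost surely finite. The intervals $D_n$ shrink to a point $x_*$. By symmetry $\bbp(x\in D_n)\le2^{-n}$, so $\bbp(x_*=x)=0$ for every $x$. The function $\kappa:=1+\sum_n\chi_n$ is continuous away from $x_*$ and tends to infinity at $x_*$. For $T\ge\theta$, stage $n$ changes the martingale part of $\mu(T,x)$ by at most $1$, by exactly $+1$ on $D_n$, and not at all outside $D_{n-1}$. Hence, for each $(T,x)$, almost surely $\mu_\theta(T,x)\ge1+\kappa(x)$ on $\{T\ge\theta\}$. Likewise, all rates are at least $3$ up to time $\theta$.

\emph{Second phase.} This phase is the time interval $(\theta,\theta']$, where $\theta'$ is the minimum of $\theta+1$ and the first jump time of $\pp$ after $\theta$. Here $\sigma=0$, and after $\theta'$ all coefficients vanish. Put $F(s):=((s-4)^+)^2$ and $F_k(s):=\int_0^\infty F(s+r/k)e^{-r}dr$ for real $k\ge1$. Then
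\[
0\le F_k'=k(F_k-F)\le kF_k,\qquad |F_k'-F'|\le2/k,\qquad F_k(0)\le2e^{-4k}.
\]
Let $\eta$ be a continuous probability density on $\bbr$ supported in $[0,1]$. With $s=T-t$, $k=\kappa(x)$ and $q=\eta(\xi-k)e^{3\xi}$, set
\[
\delta_t(T,x,\xi):=-\frac{qF_k'(s)}{1+qF_k(s)}\quad\text{for }x\ne x_*,\qquad\delta_t(T,x_*,\xi):=0 .
\]
We have $-k\le\delta\le0$, and $\delta=0$ unless $k\le\xi\le k+1$. Thus $|\delta|\le\xi$, which gives C.5. For fixed $\xi$, the function $\delta_t$ vanishes near $x_*$, so it is continuous. Moreover $0\le\alpha^*\le F_k'(s)$, and $\alpha^*_t$ is continuous away from $x_*$. For $0\le x\ne x_*$ we have $e^\Delta=(1+qF_k(s))/(1+qF_k(0))$, and hence
\[
\alpha^*_t(T,x)=F_k'(s)\int\frac{\eta(\xi-k)}{1+qF_k(0)}\,d\xi+\int\delta\,d\nu\;\longrightarrow\;F'(s)\qquad(x\to x_*),
\]
locally uniformly in $s$. Define $\alpha:=\alpha^*$ for $x\ne x_*$, and $\alpha_t(T,x_*):=F'(s)$. This drift is continuous and bounded on bounded sets, so C.1 holds.

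In the second phase the rates increase, apart from at most one jump of size at least $-\kappa(x)$. So $\mu\ge1$, and the model is proper. Each fixed cohort almost surely differs from $x_*$, so the model is consistent by Proposition~\ref{prop:proper}(i). However, for all $t\in(\theta,\theta']$ and $T>t+4$ we have $\alpha_t(T,x_*)>0=\alpha^*_t(T,x_*)$. \qed

\begin{thebibliography}{99}

\bibitem[Barbarin(2008)]{Barbarin}
Barbarin, J. (2008). Heath--Jarrow--Morton modelling of longevity bonds and the risk minimization of life insurance portfolios. \emph{Insurance: Mathematics and Economics} 43, 41--55.

\bibitem[Barski and Zabczyk(2012)]{BZ}
Barski, M. and Zabczyk, J. (2012). Heath--Jarrow--Morton--Musiela equation with L\'evy perturbation. \emph{Journal of Differential Equations} 253. arXiv:1512.04714.

\bibitem[Bauer et~al.(2012)]{BBK}
Bauer, D., Benth, F.~E. and Kiesel, R. (2012). Modeling the forward surface of mortality. \emph{SIAM Journal on Financial Mathematics} 3, 639--666.

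\bibitem[Bauer et~al.(2008)]{BBRZ}
Bauer, D., B\"orger, M., Ru\ss, J. and Zwiesler, H.-J. (2008). The volatility of mortality. \emph{Asia-Pacific Journal of Risk and Insurance} 3.

\bibitem[Bj\"ork et~al.(1997)]{BDKR}
Bj\"ork, T., Di~Masi, G., Kabanov, Y. and Runggaldier, W. (1997). Towards a general theory of bond markets. \emph{Finance and Stochastics} 1, 141--174.

\bibitem[Filipovi\'c et~al.(2010)]{FTT}
Filipovi\'c, D., Tappe, S. and Teichmann, J. (2010). Term structure models driven by Wiener processes and Poisson measures: existence and positivity. \emph{SIAM Journal on Financial Mathematics} 1, 523--554.

\bibitem[Heath et~al.(1992)]{HJM}
Heath, D., Jarrow, R. and Morton, A. (1992). Bond pricing and the term structure of interest rates: a new methodology for contingent claims valuation. \emph{Econometrica} 60, 77--105.

\bibitem[Jacod and Shiryaev(2003)]{JS}
Jacod, J. and Shiryaev, A.~N. (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd edition. Springer, Berlin.

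\bibitem[Jakubowski and Niew\k{e}g{\l}owski(2009)]{JN}
Jakubowski, J. and Niew\k{e}g{\l}owski, M. (2009). Defaultable bonds with an infinite number of L\'evy factors. arXiv:0909.4089.

\bibitem[Jakubowski and Zabczyk(2007)]{JZ}
Jakubowski, J. and Zabczyk, J. (2007). Exponential moments for HJM models with jumps. \emph{Finance and Stochastics} 11, 429--445.

\bibitem[Kallsen and Shiryaev(2002)]{KS}
Kallsen, J. and Shiryaev, A.~N. (2002). The cumulant process and Esscher's change of measure. \emph{Finance and Stochastics} 6, 397--428.

\bibitem[Musiela(1993)]{Musiela}
Musiela, M. (1993). Stochastic PDEs and term structure models. \emph{Journ\'ees Internationales de Finance}, IGR-AFFI, La Baule.

\bibitem[Rosestolato(2016)]{Rosestolato}
Rosestolato, M. (2016). A note on stochastic Fubini's theorem and stochastic convolution. arXiv:1606.06340.

\bibitem[Schmidt and Tappe(2015)]{ST}
Schmidt, T. and Tappe, S. (2015). Dynamic term structure modelling with default and mortality risk: new results on existence and monotonicity. \emph{Banach Center Publications}.

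\bibitem[Tappe and Weber(2014)]{TW}
Tappe, S. and Weber, S. (2014). Stochastic mortality models: an infinite-dimensional approach. \emph{Finance and Stochastics} 18, 209--248. arXiv:1907.05157.

\end{thebibliography}

\end{document}
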